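# A unique crossover in the first passage statistics of diffusing diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuating diffusion coefficient speeds up the earliest arrivals at a target and delays the later ones. For the minimal diffusing diffusivity (DD) model, numerically evaluated survival probabilities have suggested a crossover between the two regimes at a universal level near 0.925. We prove that the DD and Brownian survival probabilities cross exactly once. This holds when the diffusivity is the square of any centred Gaussian process, with arbitrary memory and with or without stationarity. It covers the half-line, the interval and radially symmetric targets, also in a potential. The crossover level, however, is not universal. For the one-dimensional minimal model on the half-line it is a non-monotonic function of the initial position, with limits $0.913$ and $\mathrm{erf}\sqrt{3/2}=0.9167$. A cancellation in the leading correction explains why it varies so little at large distances.

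## 1. Introduction

Brownian motion combines a linearly growing mean squared displacement with a Gaussian displacement distribution. Tracers in many soft and biological materials show the first property without the second [1]. Superstatistics describes this by giving each particle its own constant diffusion coefficient [2]. The diffusing diffusivity (DD) approach of Chubynsky and Slater [3] lets the coefficient evolve randomly, which also accounts for a return to Gaussian statistics at long times. In the minimal DD model the diffusivity is a squared Ornstein-Uhlenbeck process [4].

Sposini, Chechkin and Metzler [5] derived the short and long time survival probabilities of this model. From numerically evaluated curves they concluded that DD outperforms Brownian motion up to a crossover at $S\approx0.925$, independently of the initial position. Lanoiselée, Moutal and Grebenkov [6] obtained the first passage distribution in general bounded domains and found that both of its tails broaden. Exact results for further models followed [7, 8].

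More recently, Sposini *et al.* showed that heterogeneity delays a single searcher [9] but accelerates the fastest of many [10]. In [9] the crossing time is considered in the superstatistical limit. Uchida, Miyoshi and Washizu [11] extended the early advantage to a broad class of positive diffusivities. To our knowledge, none of these works determines how often the two survival curves cross at a finite correlation time, or whether the crossover level is really constant.

We answer both questions. The main result is that the crossover exists and is unique for every squared Gaussian diffusivity and a large class of geometries. The proof compares the curves at all times and uses no short or long time approximation. We then show that the level reported in [5] is only approximately universal. As a consequence of uniqueness, a single threshold in the number of searchers separates the regimes of [9] and [10].

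Section 2 introduces the models. Section 3 proves the crossover theorem and locates the crossover on the half-line. Section 4 discusses the results and section 5 concludes. One elementary inequality is proved in the appendix.

## 2. Gaussian models for Brownian yet non-Gaussian diffusion

In dimensionless units we consider

$$
\frac{d\mathbf r}{dt}=-D(t)\nabla U(\mathbf r)+\sqrt{2D(t)}\,\boldsymbol\xi(t),\qquad D(t)=\mathbf Y^2(t).\tag{1}
$$

Here $\boldsymbol\xi$ is white Gaussian noise, and $\mathbf Y$ is an independent, centred, mean square continuous Gaussian process with $n$ components. Its covariance is arbitrary. We only require that the mean $m(t)$ of the operational time $\tau_t=\int_0^tD(t')dt'$ increases strictly to infinity. The minimal model has $U=0$ and stationary components obeying $\dot{\mathbf Y}=-\mathbf Y+\boldsymbol\eta$, with $\boldsymbol\eta$ white noise, so that $m(t)=nt/2$.

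Let $g(u)$ be the probability that a particle with $D=1$ has reached the target by time $u$, and let $\ell=g'$. By subordination [4, 5],

$$
S(t)=1-\langle g(\tau_t)\rangle,\qquad S_{\rm BM}(t)=1-g(m(t)),\tag{2}
$$

where $S_{\rm BM}$ refers to Brownian motion with the mean diffusivity $\langle D(t)\rangle$.

The Karhunen-Loève expansion gives, in distribution,

$$
\tau_t=\sum_k\lambda_k(t)\Gamma_k,\qquad m(t)=\nu\sum_k\lambda_k(t),\qquad\lambda_1\ge\lambda_2\ge\dots\ge0.\tag{3}
$$

The $\Gamma_k$ are independent gamma variables of unit scale and shape $\nu$. In general $\nu=1/2$, and the $\lambda_k$ are twice the eigenvalues of the covariance operator on $[0,t]$. For independent, identically distributed components we may take $\nu=n/2$. By the min-max principle every $\lambda_k(t)$ is non-decreasing in $t$. Only this structure and $\nu\ge1/2$ enter the proof.

The geometry enters through two conditions on $\ell$.

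* **(U)** $\ell$ is positive and continuously differentiable for $u>0$, with $\ell(0+)=0$. It increases strictly up to a mode $u_*$ and decreases strictly afterwards.
* **(L)** $\ln\ell$ is concave on $(0,u_*]$.

Both hold for the passage of a one-dimensional diffusion with smooth drift to a point different from its starting position. Indeed, Rösler proved that such passage times are unimodal [12]. For $b>0$, the function $e^{-bu}\ell(u)$ is proportional to the passage density of a Doob-transformed diffusion, so it is unimodal too. Letting $b\to0$ covers targets that may be missed. Taking for $b$ the slope of a chord of $\ln\ell$ in $(0,u_*]$ shows that the graph lies above the chord, which is (L). Flat pieces are excluded because $\ell$ is analytic for $u>0$.

This class contains the half-line. It contains the interval $[0,L]$ with two absorbing ends and $U=0$, since $|x-L/2|$ is a reflected Brownian motion. It also contains the interior or exterior of an absorbing sphere in any dimension, with a radial potential or a concentric reflecting wall.

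## 3. Results for the survival probabilities

**Theorem.** *Assume (U) and (L). There is a time $t_c\in(0,\infty)$ such that*

$$
S(t)<S_{\rm BM}(t)\ \ \text{for }0<t<t_c,\qquad S(t)>S_{\rm BM}(t)\ \ \text{for }t>t_c.\tag{4}
$$

*If $\nu\ge1$, condition (U) alone suffices.*

We show that $\Delta=S_{\rm BM}-S$ is positive at short times, negative at long times, and can pass through zero only downwards.

### 3.1. Distribution of the operational time

Fix $t>0$. Let $\tau$ have mean $m$, variance $v$, density $f$, distribution function $P$ and tail $Q=1-P$. Define

$$
H(u)=\langle(\tau-u)_+\rangle,\qquad H^-(u)=\langle(u-\tau)_+\rangle,\qquad
K(u)=\begin{cases}H^-(u),&u\le m,\\ H(u),&u\ge m.\end{cases}
$$

The function $K$ is continuous and positive on $(0,\infty)$, and $\int_0^\infty K\,du=v/2$. Its derivative is $P$ for $u<m$ and $-Q$ for $u>m$. Integration by parts gives

$$
\Delta=-\int_0^\infty\ell K'\,du=\int_0^\infty\ell'K\,du.\tag{5}
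$$

Let $E$ be an independent unit exponential variable, and let $\lambda$ be zero or one of the weights $\lambda_k$. A subscript $\lambda$ on $f,P,Q,H$ refers to $\tau+\lambda E$. Then

$$
Q_\lambda=Q+\lambda f_\lambda,\qquad H_\lambda=H+\lambda Q_\lambda,\tag{6}
$$

and

$$
\langle\ell(\tau+\lambda E)\rangle-\ell(m)=\int_0^\infty\ell'J\,du,\qquad J(u)=Q_\lambda(u)-\mathbf 1_{u<m}.\tag{7}
$$

The ratio $R=J/K$ is negative on $(0,m)$ and positive on $(m,\infty)$. Put $c_*=1/(\lambda_1-\lambda)$, except that $c_*=\infty$ if $\lambda=\lambda_1$ or $\nu\ge1$.

**Lemma 1.**

1. *$P$ and $H^-$ are log-concave.*
2. *For $0<a\le1/\lambda_1$, the function $Q_\lambda-aH_\lambda$ never passes from positive to negative values as $u$ increases along the real line. If $\nu\ge1$, this holds for all $a>0$.*
3. *$\min(R,c_*)$ is non-decreasing.*

*Proof.* For $a<1/\lambda_1$, the function $e^{au}f_\lambda(u)$ is proportional to the density of another sum of independent gamma variables, with each weight $w$ replaced by $w/(1-aw)$. Such sums are self-decomposable, and self-decomposable laws are unimodal by Yamazato's theorem [13].

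(1) Take $\lambda=0$ and $a\le0$. The chord argument of section 2 shows that $f$ is log-concave up to its mode, after which it decreases. Integration preserves log-concavity on the first range, and $f/P$ decreases on the second. Hence $P$ is log-concave, and so is its integral $H^-$.

(2) We have

$$
e^{au}H_\lambda(u)=\int_0^\infty ye^{-ay}\,e^{a(u+y)}f_\lambda(u+y)\,dy.
$$

By Ibragimov's theorem [14], convolution with a log-concave kernel preserves unimodality. Thus the left side is unimodal for $a<1/\lambda_1$. By a limit it is unimodal or monotonic for $a=1/\lambda_1$. Its derivative is $-e^{au}(Q_\lambda-aH_\lambda)$, which proves the claim. For $\nu\ge1$ all the gamma densities are log-concave, hence so is $H_\lambda$, and every $a$ is allowed.

(3) For $u<m$ and $\lambda>0$,

$$
-R(u)=\frac{\int_0^\infty\lambda^{-1}e^{-y/\lambda}P(u-y)\,dy}{\int_0^\infty P(u-y)\,dy}.
$$

By (1), $P(u'-y)/P(u-y)$ is non-decreasing in $y$ when $u'>u$. Raising $u$ therefore shifts the weight in this average to larger $y$, and $-R$ cannot increase. The case $\lambda=0$ follows by a limit.

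For $u>m$, equation (6) gives

$$
J-cK=(1+c\lambda)(Q_\lambda-aH_\lambda),\qquad a=\frac{c}{1+c\lambda}.\tag{8}
$$

For $0<c<c_*$ statement (2) applies to this $a$. Hence $R$ cannot fall through any level below $c_*$. ∎

### 3.2. Survival at short and long times

Suppose $m<u_*$. Since $\lambda_1\le2m$, lemma 1(2) applies with $\lambda=0$ and $a=1/(2m)$. At $u=0$ we have $Q-aH=1/2>0$, so $e^{u/2m}H(u)$ is non-increasing for $u\ge0$. Dropping the positive contribution of $(0,m)$ in (5), we obtain

$$
\Delta>e^{u_*/2m}H(u_*)\int_m^\infty\ell'(u)e^{-u/2m}du.
$$

The integral equals $e^{-1/2}[\langle\ell(m+2mE)\rangle-\ell(m)]$. Therefore

$$
\Delta>0\quad\text{if}\quad m<u_*\ \text{ and }\ \langle\ell(m+2mE)\rangle\ge\ell(m).\tag{9}
$$

This condition holds for all small $m$. Indeed, for fixed $u_1<u_*$ and $m<u_1$, the integral is at least $e^{-u_1/2m}[\ell(u_1)-\ell(m)]-e^{-u_*/2m}\ell(u_*)$.

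Suppose instead $m>u_*$. By convexity $K(u)/u$ is non-decreasing on $(0,m)$. Dropping the negative contribution of $(m,\infty)$ gives $\Delta<[K(u_*)/u_*]\int_0^mu\ell'\,du$. Therefore

$$
\Delta<0\quad\text{if}\quad m>u_*\ \text{ and }\ m\ell(m)\le g(m).\tag{10}
$$

This holds for all large $m$, because $m\ell(m)\to0$. A crossing thus exists. The conditions in (9) and (10) do not involve the covariance of $\mathbf Y$.

### 3.3. Uniqueness of the crossover

The central step is the following inequality.

**Lemma 2.** *If $\Delta=0$, then $\langle\ell(\tau+\lambda E)\rangle<\ell(m)$ for every $\lambda\in\{0,\lambda_1,\lambda_2,\dots\}$.*

*Proof.* By (5) and (7), it suffices to find a constant $c$ with $\int\ell'(J-cK)\,du<0$.

If $u_*=m$, take $c=0$. If $u_*\ne m$ and $R(u_*)<c_*$, take $c=R(u_*)$. In both cases lemma 1(3) gives $J-cK\le0$ before $u_*$ and $J-cK\ge0$ after it, so $\ell'(J-cK)\le0$ everywhere. The integral is strictly negative, since $J-cK<0$ on $(0,m)$ when $c\ge0$, and $J-cK>0$ on $(m,\infty)$ when $c<0$. This uses only (U) and settles the case $\nu\ge1$.

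There remains the case $u_*>m$ and $R(u_*)\ge c_*$. Rescale so that $\lambda_1=1$. Then $0\le\lambda<1$ and $c_*=1/(1-\lambda)$. Set

$$
\Psi=J-c_*K,\qquad A(u)=-\int_0^u\Psi\,du',\qquad p=\lambda(1-\lambda).
$$

By lemma 1(3) there is a point $u_0\in[m,u_*]$ with $\Psi\le0$ before $u_0$ and $\Psi\ge0$ after it. Moreover $\Psi<0$ on $(0,m)$.

*Step 1: $A/K$ is non-decreasing.* On $(0,m)$,

$$
A(u)=\langle H^-(u-\lambda E)\rangle+c_*\int_0^\infty H^-(u-y)\,dy.
$$

Each ratio $H^-(u-y)/H^-(u)$ is non-decreasing by lemma 1(1), which gives the claim there. On $(m,u_0)$, the positive function $A$ is non-decreasing while $K$ decreases.

Now let $u>u_0$. If $\lambda=0$, then $A/K=1+K^{-1}\int_0^uK\,du'$, which increases. If $\lambda>0$, put $r=Q(u)/H(u)$, so that $(A/K)'=(rA-\Psi)/H$. Using (6), $\int J\,du=\lambda$ and $\int K\,du=v/2$, we find

$$
(1-\lambda)\Psi=(1-\lambda)Q+pf_\lambda-H,
$$

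$$
(1-\lambda)A=\frac v2-p+(1-\lambda)H+pQ_\lambda-H^{(2)},
$$

where $H^{(2)}(u)=\langle(\tau-u)_+^2\rangle/2$. Hence $rA\ge\Psi$ is equivalent to

$$
p(f_\lambda-rQ_\lambda)-H+rH^{(2)}\le r\left(\frac v2-p\right).\tag{11}
$$

We also have $r\ge1$. Otherwise lemma 1(2), applied to $\tau$ itself with $a=1$, would give $Q\le H$ on $(-\infty,u]$, with strict inequality near $u$. Averaging over $u-\lambda E$ would give $Q_\lambda(u)<H_\lambda(u)$, which contradicts $\Psi(u)\ge0$ by (8).

Since $\nu\ge1/2$, the sum $\tau$ contains two independent gamma variables of shape $1/2$ with weights $1$ and $\lambda$. The appendix shows that in this situation $Q/H\le2/(1+\lambda)$, and that (11) holds whenever $u\ge m$ and $1\le r\le2/(1+\lambda)$. This completes step 1.

*Step 2: $\int_0^{u_*}\ell\Psi\,du<0$.* Put $\alpha=A(u_*)/K(u_*)>0$. By step 1, the function $\alpha K-A$ is non-negative on $[0,u_*]$, and it vanishes at both ends. Thus

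$$
\int_0^{u_*}\ell\,(\alpha K'+\Psi)\,du=-\int_0^{u_*}\ell'(\alpha K-A)\,du\le0.
$$

The hypothesis $\Delta=0$ and (5) give $\int_0^{u_*}\ell K'du=\int_{u_*}^\infty\ell Q\,du>0$. Step 2 follows.

*Step 3.* The range $u>u_*$ contributes a non-positive amount to $\int\ell'\Psi\,du$. If $u_0=u_*$, the remaining range contributes a negative amount and we are done. Otherwise $b=\ell'(u_0)/\ell(u_0)$ is positive. By (L), $\ell'\ge b\ell$ on $(0,u_0)$ and $\ell'\le b\ell$ on $(u_0,u_*)$. Therefore

$$
\int_0^\infty\ell'\Psi\,du\le b\int_0^{u_*}\ell\Psi\,du<0.\qquad\blacksquare
$$

*Proof of the theorem.* Regard $\Delta$ as a function of the weights in (3). Weighting a gamma variable by its own value raises its shape by one, so

$$
\frac{\partial\Delta}{\partial\lambda_k}=\nu\left[\langle\ell(\tau+\lambda_kE)\rangle-\ell(m)\right].\tag{12}
$$

At a zero of $\Delta$, lemma 2 makes all these derivatives negative. They lie below a common negative constant, because $\{0,\lambda_1,\lambda_2,\dots\}$ is compact. Since $\ell$ is uniformly continuous, such a bound persists in a neighbourhood in the norm $\sum_k|\lambda_k|$.

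As $t$ increases, no weight decreases, and their sum increases continuously and strictly. Integrating (12) along the straight segment between two weight sequences shows that $\Delta$ is positive just before each of its zeros and negative just after. A continuous function with this property has at most one zero. Together with section 3.2 this proves (4). ∎

### 3.4. Crossover level in the semi-infinite domain

For free motion on the half-line with initial position $x_0$, we have $g(u)=\mathrm{erfc}(x_0/\sqrt{4u})$ and $u_*=x_0^2/6$. Put $z=x_0/\sqrt{2m}$, so that $m=u_*$ corresponds to $z=\sqrt3$. The crossover level is $S_c=\mathrm{erf}(z_c/\sqrt2)$, with $z_c$ the value of $z$ at $t_c$. We write $\varphi$ for the standard normal density.

**Bounds for any covariance.** The inequality in (10) reads $z\varphi(z)\le\mathrm{erfc}(z/\sqrt2)$, which holds for $z\le1.19$. For (9), with $w=1+2E$,

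$$
\frac{\langle\ell(m+2mE)\rangle}{\ell(m)}=\left\langle w^{-3/2}e^{z^2(1-1/w)/2}\right\rangle=\frac{\mathcal M(1-z)-\mathcal M(1+z)}{2z},
$$

where $\mathcal M(x)=\int_x^\infty\varphi(y)dy/\varphi(x)$. The middle expression increases with $z$. At $z=\sqrt5$ it exceeds one, because $\mathcal M(1-\sqrt5)>4.79$, $\mathcal M(1+\sqrt5)<1/(1+\sqrt5)<0.31$ and $2\sqrt5<4.48$. Hence, for all $x_0$ and all covariances,

$$
1.19<z_c<\sqrt5,\qquad0.765<S_c<0.975.\tag{13}
$$

**Minimal model at large $x_0$.** With $\nu=n/2$ and $\gamma=\sqrt{1+2s}$, the Laplace transform obtained in [4] can be written as

$$
\langle e^{-s\tau_t}\rangle=e^{\nu t(1-\gamma)}\left[\frac{4\gamma}{(1+\gamma)^2}\right]^{\nu}\left[1-\left(\frac{\gamma-1}{\gamma+1}\right)^2e^{-2\gamma t}\right]^{-\nu}.\tag{14}
$$

Up to exponentially small terms, the second and third cumulants are $\nu(t-\tfrac12)$ and $3\nu(t-1)$. The fourth is $15\nu t+O(1)$, and all higher ones are $O(t)$. With $\epsilon=1/m$, the central moments $M_j$ of $\tau/m$ are therefore

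$$
M_2=\epsilon-\tfrac{\nu}{2}\epsilon^2,\quad M_3=3\epsilon^2-3\nu\epsilon^3,\quad M_4=M_3+15\epsilon^3,\quad M_5=30\epsilon^3,\quad M_6=15\epsilon^3,
$$

with errors $O(\epsilon^4)$. Also $M_7$ and $M_8$ are $O(\epsilon^4)$.

The function $\mathrm{erfc}(z/\sqrt{2V})$ has bounded derivatives of every order in $V>0$, uniformly for $z$ near $\sqrt3$. It satisfies $\partial_V=\frac12\partial_z^2$. Taylor's theorem at $V=1$ gives

$$
\frac{\Delta}{2\varphi(z)}=\sum_{j=2}^6\frac{M_j}{2^jj!}\,He_{2j-1}(z)+O(\epsilon^4),\tag{15}
$$

with the probabilists' Hermite polynomials $He_k$. At $z=\sqrt3$ we have $He_3=0$ and $He_3'=6$, while

$$
(He_5,He_7,He_9,He_{11})=\sqrt3\,(-6,\,48,\,-324,\,1728).
$$

The terms of order $\epsilon^2$ cancel. For $z=\sqrt3+y\epsilon^2$ with $y$ bounded, we are left with

$$
\frac{\Delta}{2\varphi(z)}=\epsilon^3\left[\frac34y+\sqrt3\left(\frac{15}8-\frac{81}{32}+\frac9{16}\right)\right]+O(\epsilon^4)=\frac34\epsilon^3\left(y-\frac{\sqrt3}8\right)+O(\epsilon^4).
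$$

This changes sign at $y=\sqrt3/8+O(\epsilon)$, and by the theorem there is no other crossing. Since $\epsilon=6/x_0^2+O(x_0^{-6})$ there, we find for every $n$

$$
t_c=\frac1n\left(\frac{x_0^2}3-\frac3{x_0^2}\right)+O(x_0^{-4}),\tag{16}
$$

$$
S_c=\mathrm{erf}\sqrt{\frac32}+9\sqrt{\frac3{2\pi}}\,\frac{e^{-3/2}}{x_0^4}+O(x_0^{-6}).\tag{17}
$$

The constant term is $0.9167\ldots$ and the coefficient of $x_0^{-4}$ is $1.387\ldots$.

**Minimal model at small $x_0$.** At fixed $z$, the limit $x_0\to0$ means $t\to0$, and $\tau/m$ converges to its superstatistical law. The theorem also applies to a time-independent $\mathbf Y$, so the limiting $\Delta$ has a single sign change, at some $z_0$. Hence $z_c\to z_0$. For $n=1$, the superstatistical survival probability of [5] gives

$$
\frac2\pi\int_0^{z_0}K_0(y)\,dy=\mathrm{erf}\frac{z_0}{\sqrt2},\tag{18}
$$

where $K_0$ is the modified Bessel function. The integral has the series

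$$
\int_0^zK_0(y)\,dy=z\sum_{k\ge0}\frac{(z^2/4)^k}{(k!)^2(2k+1)}\left[\sum_{i=1}^k\frac1i+\frac1{2k+1}-\gamma_E-\ln\frac z2\right],
$$

with Euler's constant $\gamma_E$. At $z=\sqrt3$ the terms of the sum are $0.56663$, $0.22499$, $0.03562$, $0.00258$ and $0.00011$, with a remainder below $10^{-5}$. The left side of (18) then equals $0.9151$, whereas the right side equals $0.9167$. Thus $\Delta>0$ at $z=\sqrt3$, and $z_0<\sqrt3$. The root is $z_0\approx1.71$, so

$$
\lim_{x_0\to0}S_c\approx0.913<\mathrm{erf}\sqrt{3/2}.\tag{19}
$$

## 4. Discussion of results

**The crossover level is not universal.** The level $S_c$ is continuous in $x_0$, because it is defined by a unique strict sign change of a jointly continuous function. For $n=1$ it starts below $\mathrm{erf}\sqrt{3/2}$ by (19), and it approaches that value from above by (17). It is therefore non-monotonic and has a maximum above $0.9167$ at a finite $x_0$. This is compatible with the value $0.925$ seen in [5] for intermediate distances, but it rules out exact independence of the initial position.

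Two facts help to explain the apparent universality. The two limiting levels differ by less than $0.004$. In addition, a correction of order $x_0^{-2}$ is absent from (17), because the skewness and kurtosis terms in (15) cancel for the minimal model.

**Unimodality is necessary.** Suppose that $\ell'$ is bounded and continuous, and let the correlation time of the Ornstein-Uhlenbeck process tend to zero at fixed $\langle D\rangle$. The probability density $2K/v$ in (5) then concentrates at $m$, so that $2\Delta/v\to\ell'(m)$. If $\ell$ has two peaks, sufficiently fast fluctuations therefore produce at least three crossings. For $n\ge2$ independent, identically distributed components, and smooth $\ell$ with $\ell(0+)=0$ and no flat pieces, the criterion is thus exact. The crossover is unique for all covariances if and only if $\ell$ is unimodal, whatever the shape of the domain.

**A single threshold in the number of searchers.** Let $N$ searchers move independently, each with its own realisation of $D(t)$. Their survival probability $S^N$ crosses $S_{\rm BM}^N$ at the same time $t_c$. Let $I(N)$ be the DD minus the Brownian mean time of the first arrival, for those $N$ at which both are finite. Then

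$$
\frac{I(N)}{NS_c^{N-1}}=\int_0^\infty dt\int_{S_{\rm BM}(t)}^{S(t)}\left(\frac y{S_c}\right)^{N-1}dy.\tag{20}
$$

For $t<t_c$ the inner integral is negative and has $y>S_c$. For $t>t_c$ it is positive and has $y<S_c$. Hence (20) decreases strictly with $N$ and tends to $-\infty$. DD is therefore faster for all large $N$, and once it is faster for some $N$ it remains so for every larger one. The disadvantage found in [9] and the advantage found in [10] cannot alternate.

**Relation to other crossing results.** The comparison of sign changes in lemma 2 is a classical device [15]. Differentiating with respect to gamma weights, as in (12), and invoking unimodality is familiar from work on Gaussian quadratic forms [16]. A related problem concerns the crossings of the distribution functions of two gamma sums with majorised weights. There uniqueness holds for shapes $\nu\ge1$ and can fail below one [17]. In our problem the same loss of log-concavity occurs for the one-dimensional minimal model, and steps 1–3 of lemma 2 are what overcome it.

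## 5. Conclusions

We proved that a squared Gaussian diffusivity makes first passage more likely than for Brownian motion up to one time $t_c$, and less likely at all later times. The result holds for arbitrary temporal correlations and includes both geometries studied in [5]. On the half-line the crossover level obeys the covariance-independent bounds (13). For the minimal model it depends on the initial position, as shown by (17) and (19). The robust feature of the crossover is thus its uniqueness, while its level is only nearly constant.

We have not determined the maximum of $S_c(x_0)$, and we do not claim that the bounds (13) are optimal. The theorem extends to any operational time of the form (3) with non-decreasing weights and real $\nu\ge1/2$. This includes the stationary square-root diffusivities of [6] in that range, whose Laplace transform has the form (14). The range $\nu<1/2$ and switching diffusivities remain open.

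## Appendix. Proof of inequality (11)

Let $0<\lambda<1$ and $\tau=\tau_0+W$. Here $\tau_0=\Gamma_1+\lambda\Gamma_2$, the two gamma variables have shape $1/2$, and $W$ is independent with finite variance. Put

$$
\mu=\frac{1+\lambda}2,\qquad\delta=\frac{1-\lambda}2,\qquad B=\frac{1+\lambda^2}4-p=\frac{5\lambda^2-4\lambda+1}4.
$$

Then $m=\mu+\langle W\rangle$ and $v/2-p=B+\mathrm{Var}(W)/2$.

In polar coordinates, $\tau_0$ is exponential with the random mean $\rho=\mu+\delta\cos\theta$, where $\theta$ is uniform. For $x>0$, the functions $f,Q,H,H^{(2)}$ of $\tau_0$ are $\langle\rho^je^{-x/\rho}\rangle$ with $j=-1,0,1,2$. We also have $\langle1/\rho\rangle=\lambda^{-1/2}$.

Both $\rho$ and $e^{-x/\rho}$ increase with $\rho$, so $H\ge\mu Q$ for $x>0$. This is also true for $x\le0$. Averaging over $W$ gives $Q/H\le1/\mu$ for $\tau$, which is the first claim.

**Reduction to $W=0$.** Let $\zeta_r(x)$ be the left side of (11) for $\tau_0$. The left side for $\tau$ is then $\langle\zeta_r(u-W)\rangle$. For $x\le0$,

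$$
\zeta_r(x)=rB+\tfrac r2(\mu-x)^2-(\mu-x).\tag{A.1}
$$

We prove below that

$$
\zeta_r(x)\le rB\qquad\text{for }x\ge0,\ \ 1\le r\le1/\mu.\tag{A.2}
$$

Together these give $\zeta_r(x)\le rB+\frac r2(\mu-x)_+^2$ for all real $x$. For $u\ge m$ we have $(\mu-u+W)_+\le|W-\langle W\rangle|$, and (11) follows.

Both sides of (A.2) are affine in $r$, so only $r=1$ and $r=1/\mu$ need checking. The function $\zeta_r$ is continuous at zero. Using $f_\lambda+\lambda f_\lambda'=f$ and $Q_\lambda+\lambda Q_\lambda'=Q$, we find for $x>0$

$$
\zeta_r+\lambda\zeta_r'=\left\langle(1-r\rho)\left(\frac p\rho-\rho+\lambda\right)e^{-x/\rho}\right\rangle.\tag{A.3}
$$

**A comparison principle.** Suppose that $y+\lambda y'\le(1-\lambda)ae^{-x}$ for $x>0$, with $a>0$. Then $y\le ae^{-x}-[a-y(0)]e^{-x/\lambda}$. By convexity, $e^{-x}\le(1-\lambda)e^{-k\lambda}+\lambda e^{k(1-\lambda)}e^{-x/\lambda}$ for any $k$. Hence $y\le B$ on $x\ge0$ if some $k$ satisfies

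$$
\text{(i)}\ \ a\lambda e^{k(1-\lambda)}\le a-y(0),\qquad\text{(ii)}\ \ (1-\lambda)ae^{-k\lambda}\le B.
$$

**The case $r=1$.** The factor $p/\rho-\rho+\lambda$ changes sign once, from positive to negative, at some $\rho_1\in(\lambda,1)$. Replacing $e^{-x/\rho}$ by $e^{-x/\rho_1}$ therefore bounds (A.3) from above by

$$
e^{-x/\rho_1}(1-\lambda)\left[\sqrt\lambda-\lambda-\frac{1-\lambda}8\right]\le e^{-x}(1-\lambda)\frac{1+\lambda}8,
$$

where we used $\sqrt\lambda-\lambda\le1/4$. Take $y=\zeta_1$ and $a=(1+\lambda)/8$. By (A.1), $y(0)=-(1-\lambda)(1+11\lambda)/8$.

For $\lambda\le1/10$ or $\lambda\ge2/3$ choose $k=0$. Then (i) holds because $y(0)\le0$. Condition (ii) reads $11\lambda^2-8\lambda+1\ge0$, which holds in these ranges.

For $1/10\le\lambda\le2/3$ choose $k=3$. Since $\lambda e^{3(1-\lambda)}\le e^2/3<5/2$, condition (i) follows from $22\lambda^2-17\lambda+1\le0$. This holds at both endpoints and hence between them. The function $8Be^{3\lambda}$ has its minimum $4e/9>1$ at $\lambda=1/3$, which gives (ii).

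**The case $r=1/\mu$.** Take $y=\mu\zeta_r$, for which $y(0)=(1-\lambda)(1-9\lambda)/8$. Equation (A.3) becomes

$$
y+\lambda y'=\left\langle(\mu-\rho)\frac p\rho e^{-x/\rho}\right\rangle+\left\langle(\rho-\mu)(\rho-\lambda)e^{-x/\rho}\right\rangle.
$$

The first term is at most

$$
e^{-x/\mu}\,p\left(\frac\mu{\sqrt\lambda}-1\right)=e^{-x/\mu}(1-\lambda)^2\frac{\sqrt\lambda(1-\sqrt\lambda)}{2(1+\sqrt\lambda)}\le\frac{3-2\sqrt2}2(1-\lambda)^2e^{-x}.
$$

The second is at most

$$
e^{-x}\delta^2\langle(\cos\theta)_+(1+\cos\theta)\rangle=\left(\frac1{4\pi}+\frac1{16}\right)(1-\lambda)^2e^{-x}.
$$

The two constants add up to less than $0.23$. We may therefore take $a=0.23(1-\lambda)$, and we choose $k=9/4$.

Condition (i) reads $0.23\lambda e^{9(1-\lambda)/4}\le0.105+1.125\lambda$. Its left side is at most $2.19\lambda/(1+9\lambda/4)$. By the inequality of arithmetic and geometric means, $(0.105+1.125\lambda)(1+9\lambda/4)\ge2.39\lambda$, so (i) holds.

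For (ii) we use $e^{9\lambda/4}\ge1+9\lambda/4+5\lambda^2/2$, which gives

$$
4Be^{9\lambda/4}-0.92(1-\lambda)^2\ge0.08+0.09\lambda-2.42\lambda^2+1.25\lambda^3+12.5\lambda^4.
$$

The right side is positive, because $0.08+12.5\lambda^4\ge2\lambda^2$ and $0.09\lambda+1.25\lambda^3\ge0.67\lambda^2$. This proves (A.2), and hence (11). ∎
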